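\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Extremal metrics in all K\"ahler classes]{On the toric surfaces that have an extremal metric in every K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth compact toric surfaces carry an extremal metric in every K\"ahler class, leaving out only finitely many surfaces for each Picard number. The answer is given by the signs of two explicit integrals read off from the fan. In particular, this property holds for all but finitely many toric surfaces with at most eight fixed points, and eight cannot be replaced by nine. It also holds for infinitely many toric surfaces of each Picard number greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth compact toric surface with $n$ fixed points, so that its Picard number is $n-2$. When does every K\"ahler class on $X$ contain an extremal metric?

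Chen and Cheng \cite{CC} call the manifolds with this property \emph{Calabi dream manifolds}. The projective plane is one, and Calabi \cite{C} showed that the Hirzebruch surfaces ($n=4$) are too. Extremal metrics are also known on small blow-ups \cite{APS} and in large parts of the K\"ahler cones of the toric del Pezzo surfaces \cite{CLW,L}. On the other hand, Donaldson \cite{D} found toric surfaces for which the property fails. Wang and Zhou presented such an example with $n=9$ in \cite{WZ1} and one with $n=8$ in \cite{WZ2}. Recently Delcroix and Mohammadi \cite{DM} refuted the argument for $n=8$, and their numerical search found no example of that type.

A K\"ahler class on $X$ is described by a convex $n$-gon $\Omega$, whose primitive outer normals depend only on $X$. If $n\ge4$, two of the normals are opposite \cite[Section 2.5]{F}. We fix such a pair and choose the lattice basis so that it is $(0,\pm1)$. The remaining normals form a right \emph{end} $E_+=\{(m_i,a_i)\}$ and a left end $E_-=\{(-m_i,a_i)\}$, where $m_i\ge1$. For either end, put
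$$
\mu(E)=\int_{-1}^{1}\min_i\frac{1-a_iv}{m_i}\,dv .
$$
We scale the class so that $\Omega$ has its horizontal sides on the lines $y=0$ and $y=1$. The average $L$ of the lengths of these two sides will be called the \emph{length} of the class. We prove the following statements.

\medskip
\noindent\textbf{(A)} \emph{There is a number $L_n$, depending only on $n$, such that if $\mu(E_-)\ge0$ and $\mu(E_+)\ge0$, then every K\"ahler class of length $L\ge L_n$ contains an extremal metric.}

\smallskip
\noindent\textbf{(B)} \emph{If $\mu(E_-)<0$ or $\mu(E_+)<0$, then there are K\"ahler classes of arbitrarily large length that contain no extremal metric.}
\medskip

For a given $n$, only finitely many surfaces have a class of length less than $L_n$. This yields the classification.

\medskip
\noindent\textbf{(C)} \emph{Let $n\ge4$. With at most finitely many exceptions, a toric surface with $n$ fixed points is a Calabi dream surface if and only if $\mu(E_-)\ge0$ and $\mu(E_+)\ge0$.}
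\medskip

Both inequalities always hold when $n\le8$. For each $n\ge9$, they hold for infinitely many surfaces and fail for infinitely many others. We do not determine the exceptional set in (C). Thus the question whether there is a counterexample with $n\le8$ is reduced to finitely many surfaces, but is not closed.

The problem belongs to planar convex geometry. Let $\sigma$ be the measure on $\partial\Omega$ that equals $ds/|u|$ on the side with primitive normal $u$. There is a unique affine function $\zeta$ such that Donaldson's functional
$$
\F(f)=\int_{\partial\Omega}f\,d\sigma-\int_\Omega \zeta f
$$
vanishes on all affine $f$. This function is constant exactly when $\Omega$ and $(\partial\Omega,\sigma)$ have the same center of mass. We need only one fact from K\"ahler geometry: \emph{the class contains an extremal metric if and only if}
\begin{equation}\label{stab}
\F(f)>0\quad\text{for every continuous convex non-affine function $f$ on $\Omega$.}
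\end{equation}
This is \cite[Theorem 1.3]{LLS}, which builds on \cite{D,CC}, combined with Calabi's theorem \cite{C2} that an extremal metric becomes torus invariant after an automorphism. (In \cite{LLS}, $f$ may be any finite convex function. This makes no difference, because such a function on a polygon can be made continuous by lowering its boundary values.)

Part of our approach to (\ref{stab}) resembles the work of Nazarov, Ryabogin and Yaskin \cite{NRY} on the distance between the two centers of mass. They cut the body along a chord whose endpoints have parallel support lines, sweep a piece by parallel lines, and integrate the difference between the swept perimeter and the swept area, using concavity and a comparison with a trapezoid. We integrate a similar difference, with the area weighted by $\zeta$, which may change sign. Tokmachev \cite{T} has already applied \cite{NRY} to integrals of convex functions, for the Euclidean perimeter and coinciding centers of mass.

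\section{Examples}\label{ex}

The two horizontal sides of $\Omega$ span a trapezoid, and the rest of $\Omega$ consists of two caps. For each end, let $g(y)$ be the length of the cross-section of its cap at height $y$, and write $d\sigma=w(y)\,dy$ on the sides of that end. The function $g$ is concave and $g(0)=g(1)=0$. On the $i$-th side, $w=1/m_i$ and $g'=-a_i/m_i+\kappa$, where $\kappa$ does not depend on $i$. The heights of the sides can be any positive numbers with sum $1$.

Put $r(v)=\min_i(1-a_iv)/m_i$. We have
$$
M:=\int_0^1(w-2g)\,dy=\int_0^1\bigl(w+(2y-1)g'\bigr)\,dy\ge\int_0^1r(2y-1)\,dy=\tfrac12\mu(E).
$$
Equality holds if the $i$-th side occupies those $y$ for which the minimum in $r(2y-1)$ is attained at $i$. Some heights may then vanish, but this configuration is a limit of permitted ones. Hence $\inf M=\frac12\mu(E)$.

Suppose that $\mu(E_-)<0$. Choose the heights so that $M<0$ at the left end, keep both caps fixed, and let $L\to\infty$. Then $\zeta\to2$ uniformly, by (\ref{zeta}) below. Shear the plane so that the left side of the trapezoid lies on $x=0$. For fixed $N>0$,
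$$
\F\bigl((N-x)_+\bigr)\to N^2+\int_0^1(N+g)w-\int_0^1(N+g)^2=NM+\int_0^1(gw-g^2),
$$
and this is negative if $N$ is large. This proves (B). The idea of destabilizing a long polygon near one end is due to Wang and Zhou \cite{WZ1,WZ2}.

Now let an end have $\nu+1$ sides. If $\nu\ge1$, one of its normals is the sum of the two adjacent normals of $\Omega$: take one with the largest $m_i$, or the lowest one if all $m_i$ equal $1$. Delete this side, of $\sigma$-length $\varepsilon$ say, by extending its neighbors. The perimeter grows by $\varepsilon$ and the area by $\varepsilon^2/2$. Since $\sigma(\partial\Omega)-2\,\mathrm{Area}(\Omega)$ is the sum of the values of $M$ at the two ends, $M$ changes by $\varepsilon-\varepsilon^2\le\frac14$. After $\nu$ steps one side is left and $M=1$. Therefore
$$
\mu(E)\ge2-\frac\nu2 .
$$
If $n\le8$, then $\nu\le4$ at both ends, so $\mu(E_\pm)\ge0$.

This bound is attained by the end $(1,0),(1,1),\dots,(1,\nu)$, which has $\mu<0$ for $\nu\ge5$. For $\nu=4$, it is the end of the octagon in \cite{WZ2}, and $\mu=0$. In contrast, the end $(1,0),(\nu,1),(\nu-1,1),\dots,(1,1)$ has $r>0$ on $(-1,1)$, so $\mu>0$ for every $\nu$.

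The same deletion procedure shows that, for a given $n$, there are finitely many ends up to integer shears, and that the slopes $a_i/m_i$ within one end differ by at most $\nu$. A surface is determined by its two ends and their relative shear $k\in\mathbb Z$, which is arbitrary. The lengths of the horizontal sides differ by at least $|k|-n$, so $2L\ge|k|-n$ for every class. Thus (A) and (B) imply (C), and the ends above give the infinite families mentioned in the Introduction.

\section{Outline of the proof of (A)}

From now on $\mu(E_\pm)\ge0$, and $C,c$ denote positive constants depending only on $n$. We use real shears and reflections freely, carrying the measure $\sigma$ along. We may assume that the trapezoid is
$$
\{(\rho\lambda(y),y):\ 0\le\rho\le L,\ 0\le y\le1\},\qquad \lambda(y)=\lambda_t(y)=1+t(2y-1),
$$
with $0\le t<1$. The value $t=1$ will appear in limits. Note that $y\le\lambda\le2$, that $g\le n\min(y,1-y)\le n\lambda$, and that $c\le w\le1$. Put
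$$
z=z_t=\frac{12\lambda-6(1+t^2)}{3-t^2},\qquad
\Theta=\Theta_t=y(1-y)\bigl(\lambda-\gamma y(1-y)\bigr),\qquad \gamma=\frac{4t^2}{3-t^2}.
$$
Differentiating, we find
$$
\Theta''=-z\lambda,\qquad \Theta'(0)=\lambda(0),\qquad\Theta'(1)=-\lambda(1).
$$
So $L\Theta'(y)$ is the horizontal perimeter minus the $z$-weighted area of the part of the trapezoid below height $y$.

For a convex function $h$ on $(0,1)$, let $D(h)=\int_{(0,1)}\Theta h''\ge0$, where $h''$ is understood as a measure. If $h$ is continuous on $[0,1]$, then
\begin{equation}\label{D}
D(h)=\lambda(0)h(0)+\lambda(1)h(1)-\int_0^1z\lambda h .
\end{equation}
Write $f^\rho(y)=f(\rho\lambda(y),y)$, and let
$$
B_\pm(f)=\int_{\text{end}}fw\,dy-\int_{\text{cap}}zf
$$
for the right and the left end. Then
\begin{equation}\label{split}
\int_{\partial\Omega}f\,d\sigma-\int_\Omega zf=\int_0^LD(f^\rho)\,d\rho+B_-(f)+B_+(f).
\end{equation}
The left-hand side equals $\F(f)$ if $f$ is orthogonal in $L^2(\Omega)$ to the affine functions.

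It will be convenient to allow $w$ to be multiplied by $1+\theta$, $\theta\in[0,1]$, at both ends. We keep the letters $w,\sigma,\zeta,B_\pm$ for the modified objects and write $\F_\theta$ for the functional.

By John's theorem, $\max_\Omega l^2\le\frac CL\int_\Omega l^2$ for every affine $l$. Hence the orthogonal projection $\Pi$ onto the affine functions satisfies
\begin{equation}\label{proj}
\max_\Omega|\Pi f|\le\frac CL\int_\Omega|f| .
\end{equation}
Also, (\ref{split}) with $f=\zeta-z$ gives $\int_\Omega(\zeta-z)^2\le C\max_\Omega|\zeta-z|$, so
\begin{equation}\label{zeta}
\max_\Omega|\zeta-z|\le C/L .
\end{equation}

Call a continuous convex function $f$ on $\Omega$ \emph{normalized} if $\Pi f=0$ and $\int_0^1e(y)\,dy=1$, where $e(y)$ is the sum of the values of $f_+$ at the two endpoints of the cross-section at height $y$. Every non-affine $f$ can be normalized by subtracting $\Pi f$ and multiplying by a positive number.

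The proof has two parts. In Part 1 we consider polygons $\Omega_j$ with lengths $L_j\to\infty$, numbers $\theta_j\in[0,1]$, and normalized functions $f_j$ with $\F_{\theta_j}(f_j)\le0$. We show that, along a subsequence,
\begin{equation}\label{*}
\begin{gathered}
t_j\to0,\qquad\theta_j\to0,\qquad\int_0^{L_j}D(f_j^\rho)\,d\rho\le C,\\
f_j^{\rho}(y)\to a_-,\qquad f_j^{L_j-\rho}(y)\to a_+\qquad(\rho>0,\ 0<y<1),
\end{gathered}
\end{equation}
where $a_\pm$ are constants with $a_-+a_+=1$. In particular, a long polygon can violate (\ref{stab}) only if $\zeta$ is close to $z_0=2$. In Part 2 we show that such a polygon has a critical chord joining its horizontal sides, and we rule this out.

\section{Six lemmas}

In the first five lemmas, $t\in[0,1]$. Given $J=[\alpha,\beta]\subset[0,1]$, let $\Psi$ be $\Theta$ minus the affine function that agrees with it at $\alpha$ and $\beta$, and put
$$
G_1(y)=\int_\alpha^y\lambda,\qquad G_2(y)=\int_y^\beta\lambda,\qquad S=\frac{G_1G_2}{G_1+G_2}.
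$$

\begin{lemma}\label{l1}
We have $\Psi'(\alpha)\le\lambda(\alpha)$, $-\Psi'(\beta)\le\lambda(\beta)$, and $\Psi\le S$ on $J$. The last inequality is strict inside $J$ unless $t=0$ and $J=[0,1]$.
\end{lemma}

\begin{proof}
If $t=0$, then $\Psi=(y-\alpha)(\beta-y)=(\beta-\alpha)S$, and everything is clear. Let $t>0$. Note that $\frac43t^2\le\gamma\le2t^2$. For $J=[0,1]$, we have
\begin{equation}\label{full}
S-\Theta=(\gamma-t^2)y^2(1-y)^2>0\quad\text{on }(0,1).
\end{equation}

We next check the two endpoint inequalities when $\beta=1$. First,
$$
-\Psi'(1)=\lambda(1)-\frac{\Theta(\alpha)}{1-\alpha}\le\lambda(1).
$$
Second, with $s=1-\alpha$,
$$
\lambda(\alpha)-\Psi'(\alpha)=\alpha\bigl[1+t-4ts+\gamma s(3s-1)\bigr].
$$
For $s\le\frac13$, the bracket is at least $1-\frac t3-\frac\gamma{12}>0$. For $s\ge\frac13$, it is at least $(1-2u)^2+t(1-\frac43u)$, where $u=ts$. For fixed $u$, this expression is affine in $t$, is non-negative at $t=0$, and equals $4(u-\frac23)^2+\frac29$ at $t=1$. So it is non-negative.

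For general $\beta$, write
$$
\Psi'(\alpha)=\int_Jz\lambda\,\frac{\beta-y}{\beta-\alpha}\,dy,\qquad
-\Psi'(\beta)=\int_Jz\lambda\,\frac{y-\alpha}{\beta-\alpha}\,dy .
$$
The homothety of ratio $q=\lambda(1)/\lambda(\beta)\ge1$ centered at the zero of $\lambda$ takes $J$ to an interval $[\alpha',1]\subset[0,1]$. It multiplies $\lambda$ and $dy$ by $q$ and does not decrease $z$. Hence the two integrals are at most $\lambda(\alpha)/q$ and $\lambda(\beta)/q$.

Finally, write $\lambda(\alpha+|J|u)=\bar\lambda\lambda_{t'}(u)$ with $t'\in(0,1]$, and put $\widetilde\Theta(\alpha+|J|u)=|J|\bar\lambda\Theta_{t'}(u)$. By (\ref{full}), $\widetilde\Theta<S$ inside $J$. The difference $\delta=\widetilde\Theta-\Psi$ vanishes at $\alpha$ and $\beta$, and we have just shown that $\delta'(\alpha)\ge0\ge\delta'(\beta)$. If $\delta$ were negative somewhere, $\delta''$ would change sign at least twice. This is impossible because $\delta''/\lambda$ is affine. Thus $\Psi\le\widetilde\Theta$.
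\end{proof}

Let $p$ be a concave piecewise linear function and $w$ a positive step function on $J$. We call the pair $(p,w)$ \emph{admissible} if
$$
r(v)=\operatorname*{ess\,inf}_{y\in J}\bigl(w(y)+p'(y)v\bigr)\quad\text{satisfies}\quad\int_{-1}^1r\ge0 .
$$
This property is preserved when we shrink $J$, increase $w$, or add an affine function to $p$. The pair $(g,w)$ of an end is admissible because $\mu(E)\ge0$.

The next lemma is the main estimate. Like Lemmas 2 and 5 of \cite{NRY}, it compares the area cut off by a chord with the perimeter of that piece, the chord excluded.

\begin{lemma}\label{l2}
If $(p,w)$ is admissible and $p\ge0$, then
$$
Q_J(p):=\lambda(\alpha)p(\alpha)+\lambda(\beta)p(\beta)+\int_J\lambda w-\int_Jz\lambda p\ge0 .
$$
If $Q_J(p)=0$, then $t=0$, $J=[0,1]$, $p$ is not affine, $\int_{-1}^1 r=0$, and $w+(2y-1)p'=r(2y-1)$ almost everywhere.
\end{lemma}

\begin{proof}
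We have $S'=-\lambda v$, where $v=(G_1-G_2)/(G_1+G_2)$ runs from $-1$ to $1$. Integrating by parts and using Lemma \ref{l1} and $p''\le0$, we get
\begin{align*}
Q_J(p)&\ge\int_J\lambda w+\int_J\Psi p''\ge\int_J\lambda w+\int_JSp''\\
&=\int_J\lambda\,(w+p'v)\ge\int_J\lambda\,r(v)=\frac{G_1+G_2}2\int_{-1}^1r\ge0 .
\end{align*}
If $p$ is affine, the first inequality already gives $Q_J(p)>0$. Otherwise the second one is strict unless $t=0$ and $J=[0,1]$, in which case $v=2y-1$. The other two conditions come from the last two inequalities.
\end{proof}

\begin{lemma}\label{l3}
We have $\Theta\ge\frac12y(1-y)\lambda^2$. If $h$ is convex on $(0,1)$ and $D(h)<\infty$, then $h$ differs by an affine function from a function $\widetilde h\ge0$ such that
$$
\int_0^1\lambda\widetilde h\le CD(h)\qquad\text{and}\qquad\widetilde h(y)\le C_yD(h)\quad(0<y<1),
$$
where $C_y$ depends only on $y$. Formula \eqref{D} holds for $h$, with one-sided limits at the endpoints and the convention $0\cdot\infty=0$.
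\end{lemma}

\begin{proof}
The first claim follows from $\lambda-2t^2y(1-y)=\frac12\lambda^2+\frac12(1-t^2)$. Let $\chi_s(y)=(s-y)_+$ for $s\le\frac12$ and $\chi_s(y)=(y-s)_+$ for $s>\frac12$, and put $\widetilde h=\int\chi_s\,h''(ds)$. Since $\lambda$ is non-decreasing and $\lambda(s)\ge s$, the first claim gives $\int\lambda\chi_s\le C\Theta(s)$. It also gives $\chi_s(y)\le C_y\Theta(s)$, because $\chi_s(y)=0$ unless $s$ is between $y$ and $\frac12$. It remains to integrate these two bounds, and formula (\ref{D}) for $\chi_s$, against $h''(ds)$.
\end{proof}

\begin{lemma}\label{l4}
Let $f$ be convex on $(0,\infty)\times(0,1)$, and let $f(x,y)\to0$ as $x\to\infty$ for every $y$. Put $f_\varepsilon=(f-\varepsilon\lambda)_+$, where $\varepsilon>0$. Then
$$
\int_0^\infty D(f_\varepsilon^\rho)\,d\rho\le\int_0^\infty D(f^\rho)\,d\rho .
$$
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Use the projective coordinates $\rho=x/\lambda$, $\eta=(y-1)/\lambda$. Division by $\lambda$ takes affine functions of $(x,y)$ to affine functions of $(\rho,\eta)$, so $F=f/\lambda$ is convex in $(\rho,\eta)$. Also,
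$$
D(f^\rho)=\lambda(1)\int\frac\Theta\lambda\,F_{\eta\eta}\,d\eta .
$$
Hence it suffices to show that, for every $\rho_0>0$,
$$
\int_{\rho_0}^\infty\partial_\eta^2(F-\varepsilon)_+\,d\rho\le\int_0^\infty F_{\eta\eta}\,d\rho
$$
as measures in $\eta$. The measure on the right is locally finite, so by mollification on compact intervals of $\eta$ we may assume that $F$ is smooth. The left-hand side then vanishes unless $F(\rho_1,\eta)=\varepsilon$ for some $\rho_1\ge\rho_0$. In that case $F_\rho(\rho_1,\eta)<0$, and the density of the left-hand side is at most
$$
\int_{\rho_0}^{\rho_1}F_{\eta\eta}\,d\rho+\frac{F_\eta(\rho_1,\eta)^2}{|F_\rho(\rho_1,\eta)|}.
$$
By convexity, $\nabla F\to0$ as $\rho\to\infty$, and $F_{\rho\eta}^2\le F_{\rho\rho}F_{\eta\eta}$. The Cauchy--Schwarz inequality now gives
$$
F_\eta(\rho_1,\eta)^2=\Bigl(\int_{\rho_1}^\infty F_{\rho\eta}\,d\rho\Bigr)^2\le|F_\rho(\rho_1,\eta)|\int_{\rho_1}^\infty F_{\eta\eta}\,d\rho ,
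$$
which finishes the proof.
\end{proof}

Now let $(g,w)$ be admissible on $[0,1]$, with $g(0)=g(1)=0$. Consider the half-strip $H=\{0<y<1,\ x>-g(y)\}$. We define the values of a convex function on the curve $x=-g(y)$ as horizontal limits, and write $B$ for $B_-$.

\begin{lemma}\label{l5}
Let $f$ be convex on $H$, and let $f(x,y)\to a\lambda(y)$ as $x\to\infty$, where $a\ge0$. Suppose that $\int_0^1f(-g(y),y)\,dy$ and $\int_0^\infty D(f^\rho)\,d\rho$ are finite. Then
$$
\E(f):=B(f)+\int_0^\infty D(f^\rho)\,d\rho\ge0,
$$
and equality implies that $f=a\lambda$ and $aB(\lambda)=0$.
\end{lemma}

\begin{proof}
We have $\E(f)=\E(f-a\lambda)+aB(\lambda)$ and $B(\lambda)=Q_{[0,1]}(g)\ge0$. So we may assume that $a=0$. Then $f\ge0$, and $f$ is strictly decreasing in $x$ wherever it is positive.

For $s>0$, the set $\{f\le s\lambda\}$ is convex. Hence $\{f>s\lambda\}=\{-g(y)<x<b_s(y)\}$, where $b_s\ge-g$ is a finite convex function on $(0,1)$. We have
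$$
f_\varepsilon=\lambda\int_\varepsilon^\infty\mathbf 1_{\{f>s\lambda\}}\,ds\qquad\text{and}\qquad\int_0^\infty f_\varepsilon^\rho\,d\rho=\int_\varepsilon^\infty(b_s)_+\,ds .
$$
By Lemma \ref{l4} and Fubini's theorem,
$$
\E(f)+O(\varepsilon)\ge\E(f_\varepsilon)=\int_\varepsilon^\infty q(s)\,ds,\qquad
q(s)=D\bigl((b_s)_+\bigr)+B\bigl(\lambda\mathbf 1_{\{f>s\lambda\}}\bigr).
$$
Fix $s$ with $q(s)<\infty$, and put $p=b_s+g$. By Lemma \ref{l3}, $q(s)=\sum_JQ_J(p)$, where $J=[\alpha,\beta]$ runs over the closures of the components of $\{p>0\}$. We claim that $Q_J(p)\ge0$, although $p$ need not be concave.

If $z\le0$ on $J$, then $Q_J(p)>0$. Otherwise, let $y^*<\beta$ be the first point of $J$ at which $z\ge0$. Let $l$ be the affine function that agrees with $b_s$ at $y^*$ and $\beta$, and put $\widetilde p=l+g$. (Both values are finite. Indeed, $b_s$ can be infinite only at $y=0$ and only for $t=1$, and then $z(0)<0$.) Since $b_s$ is convex, $\widetilde p\ge p$ on $[y^*,\beta]$, where $z\ge0$, and $\widetilde p\le p$ on $[\alpha,y^*)$, where $z<0$. The set $\widetilde J=J\cap\{\widetilde p\ge0\}$ is an interval containing $[y^*,\beta]$. At its left endpoint, either $\widetilde p=0$, or this endpoint is $\alpha$ and $\widetilde p(\alpha)\le p(\alpha)$. Therefore
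$$
Q_J(p)\ge Q_{\widetilde J}(\widetilde p)\ge0
$$
by Lemma \ref{l2}. Letting $\varepsilon\to0$, we obtain $\E(f)\ge\int_0^\infty q(s)\,ds\ge0$.

Suppose that $\E(f)=0$ and $s_1=\sup_Hf/\lambda>0$. For almost every $s<s_1$, the set $\{p>0\}$ is non-empty and $q(s)=0$. By Lemma \ref{l2}, $t=0$, $J=[0,1]$, and $g$ is not affine. Moreover, $p=\widetilde p$ because $z=2$, so $b_s$ is affine. But $f/\lambda<s_1$ in $H$, so $b_s\to-g$ as $s\uparrow s_1$. Thus $g$ is affine, a contradiction.
\end{proof}

The last lemma is essentially due to Donaldson \cite[Section 5.3]{D}. By a \emph{chord} we mean the zero set in $\Omega$ of an affine function $\ell$ that takes both signs on $\Omega$. Note that $\F(\ell_+)=\F(\ell_-)$.

\begin{lemma}\label{l6}
If $\zeta>0$ on $\Omega$ and $\F(\ell_+)>0$ for every chord, then \eqref{stab} holds.
\end{lemma}

\begin{proof}
Let $f$ be continuous and convex, with $\F(f)\le0$. Take a finite set $W\subset\partial\Omega$ containing the vertices, and let $f_W\ge f$ be the largest convex function that agrees with $f$ on $W$. Its domains of linearity are polygons with vertices in $W$. Hence $f_W$ is an affine function plus $\sum c_i(\ell_i)_+$, where $c_i>0$ and $|\nabla\ell_i|=1$. As $W$ becomes dense in $\partial\Omega$,
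$$
\F(f)=\sum c_i\F\bigl((\ell_i)_+\bigr)+\int_\Omega\zeta(f_W-f)+o(1),
$$
so both the sum and the integral tend to $0$. By compactness, $\F((\ell_i)_+)$ is bounded away from $0$ for the chords meeting a given closed disk inside $\Omega$. So the sum of the corresponding $c_i$ tends to $0$, and $f$ is affine on that disk. Thus $f$ is affine.
\end{proof}

\section{Proof of (\ref{*})}

We omit the index $j$ until we pass to the limit. By convexity, $f(x,y)\le e(y)$. Every horizontal cross-section has length at most $2\,\mathrm{Area}(\Omega)$, so $\int_\Omega|f|=2\int_\Omega f_+\le4\,\mathrm{Area}(\Omega)$. On the copy of $\Omega$ shrunk by half towards the minimum point of $f$, the average of $f$ is at most $\frac12\min f$. Hence
\begin{equation}\label{env}
-32\le f(x,y)\le e(y),\qquad\int_0^1e=1 .
\end{equation}
It follows that $|B_\pm(f)|\le C$, and (\ref{split}) gives $\int_0^LD(f^\rho)\,d\rho\le C$.

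We first describe $f$ far from the ends. Let $\psi(y)$ be an affine function with $\int_0^1\psi\lambda^2=0$ and $\int_0^1\psi^2\lambda=1$. The projection of $f^\rho$ onto the affine functions in $L^2(\lambda\,dy)$ is $U(\rho)\lambda+V(\rho)\psi$, where
$$
U(\rho)=\frac{\int_0^1f^\rho\lambda^2}{\int_0^1\lambda^3},\qquad V(\rho)=\int_0^1f^\rho\psi\lambda .
$$
By Lemma \ref{l3},
\begin{equation}\label{res}
|f^\rho(y)-U(\rho)\lambda(y)-V(\rho)\psi(y)|\le C_yD(f^\rho).
\end{equation}
The function $U$ is convex, and $|U|,|V|\le C$ by (\ref{env}). Recall that $f$ is orthogonal to $\lambda$, $x=\rho\lambda$, and $\psi$, and that the integral of $|f|$ over the caps is bounded. Therefore
\begin{equation}\label{orth}
\Bigl|\int_0^LU\Bigr|\le C,\qquad\Bigl|\int_0^L\rho\,U\Bigr|\le CL,\qquad\Bigl|\int_0^LV\Bigr|\le C .
\end{equation}

Let $1\le N\le L/4$. Every convex function $\varphi$ on $[0,1]$ satisfies $\varphi(0)\ge\int_0^1(4-6s)\varphi(s)\,ds$. Indeed, the difference of the two sides is $0$ for affine $\varphi$ and is $u(1-u)^2$ for $\varphi=(u-s)_+$. Applying this to $U$ on $[N,L]$ and using (\ref{orth}), we get
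\begin{equation}\label{U}
U(N)\ge-CN/L .
\end{equation}

To estimate $V$, put $\Xi(y)=\int_0^y\psi\lambda^2$. Then $|\Xi|\le Cy(1-y)\lambda^2$, so $\Xi^2\le C\Theta\lambda^3$ by Lemma \ref{l3}. Let $e_1=(1,0)$ and $\tau=(2t\rho,1)$. For smooth convex $f$,
$$
V'=-\int_0^1\Xi\,\nabla^2f(e_1,\tau),\qquad
U''=\frac{\int_0^1\lambda^3\nabla^2f(e_1,e_1)}{\int_0^1\lambda^3},
$$
and $D(f^\rho)=\int_0^1\Theta\,\nabla^2f(\tau,\tau)$. So $(V')^2\le CU''D(f^\rho)$ by the Cauchy--Schwarz inequality. On $[N,L-N]$ we have $|U'|\le2\max|U|/N$. Thus, for $\rho_1,\rho_2$ in this interval,
$$
|V(\rho_1)-V(\rho_2)|^2\le\frac CN\max|U|\int_0^LD(f^\rho)\,d\rho .
$$
By (\ref{D}), this inequality is preserved under uniform limits, so it holds for our $f$. Together with (\ref{orth}), it yields
\begin{equation}\label{V}
|V|\le CN^{-1/2}+CN/L\quad\text{on }[N,L-N].
\end{equation}

Now we pass to the limit at the left end. Along a subsequence, $t_j\to t\in[0,1]$, $\theta_j\to\theta$, the end is fixed up to a shear, and the heights of its sides converge. Then $g_j\to g$ uniformly and $w_j\to w$ almost everywhere. The pair $(g,w/(1+\theta))$ is admissible, since losing some sides can only increase $r$. By (\ref{env}), we may also assume that $f_j\to f_\infty$ locally uniformly in $H$ and $U_j\to U_\infty$ locally uniformly on $(0,\infty)$.

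The function $U_\infty$ is bounded and convex, so it has a limit $a_-$ at infinity, and $a_-\ge0$ by (\ref{U}). Averaging (\ref{res}) and using (\ref{V}), we obtain
$$
\frac1N\int_N^{2N}|f_\infty^\rho(y)-U_\infty(\rho)\lambda(y)|\,d\rho\le CC_yN^{-1}+CN^{-1/2}.
$$
Since $f_\infty$ is convex in $x$, it follows that $f_\infty(x,y)\to a_-\lambda(y)$ as $x\to\infty$.

Consider the terms of (\ref{split}) that belong to the left half of $\Omega_j$. The functional $D$ is lower semicontinuous under locally uniform convergence on $(0,1)$. So, by Fatou's lemma,
$$
\liminf\int_0^{L_j/2}D(f_j^\rho)\,d\rho\ge\int_0^\infty D(f_\infty^\rho)\,d\rho .
$$
By convexity in $x$,
\begin{equation}\label{trace}
\liminf f_j(-g_j(y),y)\ge f_\infty(-g(y),y),
\end{equation}
and Fatou's lemma applies to the integrals over the end because of (\ref{env}). The integrals of $z_{t_j}f_j$ over the caps converge. Indeed, the points of the cap that lie within horizontal distance $\delta$ of the end, or have $y\notin[\delta,1-\delta]$, contribute at most $C\delta$ by (\ref{env}), and elsewhere the convergence is uniform.

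Thus $f_\infty$ satisfies the assumptions of Lemma \ref{l5}, and the lower limit of the left half of (\ref{split}) is at least $\E(f_\infty)\ge0$. The substitution $x\mapsto L_j\lambda-x$ gives the same conclusion at the right end, with a constant $a_+\ge0$. Since $\F_{\theta_j}(f_j)\le0$, equality holds in Lemma \ref{l5} at both ends, and nothing is lost in Fatou's lemma. So the two limit functions are $a_\pm\lambda$, we have $a_\pm B_\pm(\lambda)=0$, and
$$
\int_{\text{end}}f_jw_j\,dy\to a_\pm\int_0^1\lambda w .
$$
On each end, the negative part of $f_j-a_\pm\lambda$ tends to $0$ boundedly, by (\ref{trace}) and (\ref{env}). As $w_j\ge c$, it follows that $f_j\to a_\pm\lambda$ in $L^1(dy)$ there. The normalization now gives $a_-+a_+=1$.

Consequently, $B(\lambda)=Q_{[0,1]}(g)=0$ at one of the ends. Lemma \ref{l2} gives $t=0$. It also gives $\theta=0$, since otherwise replacing $w$ by $w/(1+\theta)$ would make $Q_{[0,1]}(g)$ negative. This proves (\ref{*}).

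\section{Proof of (A)}

Suppose that (\ref{stab}) fails for polygons $\Omega_j$ with $L_j\to\infty$. By (\ref{*}), we may assume that $t_j\to0$. Let $j$ be large. Then $\lambda\ge\frac12$, and $\zeta>0$ for all $\theta\in[0,1]$ by (\ref{zeta}).

Call a pair consisting of a number $\theta\in[0,1]$ and a chord \emph{bad} if $\F_\theta(\ell_+)\le0$. By Lemma \ref{l6}, there is a bad pair with $\theta=0$. By (\ref{*}), for large $j$ there is none with $\theta=1$.

We claim that, for large $j$, the chord of every bad pair has both endpoints in the region $1\le\rho\le L-1$, where $\rho=x/\lambda$. In particular, it joins the two horizontal sides. Suppose not. By symmetry, we may assume that infinitely many $\Omega_j$ have a bad pair whose chord has an endpoint with $\rho<1$. Scale $\ell$ so that
$$
f=\ell_+-\Pi\ell_+=\ell_--\Pi\ell_-
$$
is normalized, and pass to a subsequence for which (\ref{*}) holds. After passing to a further subsequence, we are in one of two cases.

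{\it Case 1}. The values of $\rho$ on the chord stay bounded. Choose the sign of $\ell$ so that $\ell_+$ is supported on the piece of bounded length. By (\ref{env}) and (\ref{proj}),
$$
\int_\Omega\ell_+\le O(1)+O(1/L)\int_\Omega\ell_+ .
$$
So $\int_\Omega\ell_+$ stays bounded and $\Pi\ell_+\to0$ uniformly. Hence $a_-=a_+=0$, contradicting $a_-+a_+=1$.

{\it Case 2}. The maximum of $\rho$ on the chord tends to infinity. Let $A_+(\rho)$ and $-A_-(\rho)$ be the larger and the smaller of the values of $\ell^\rho/\lambda$ at $y=0$ and $y=1$. The functions $A_\pm$ are affine and have constant sum. Choose the sign of $\ell$ so that $A_+$ is non-increasing. The interval $I=\{\rho\in[0,L]:A_+>0,\ A_->0\}$ satisfies $\inf I\le1$ and $|I|\to\infty$.

The normalization and (\ref{proj}) imply that $\max_\Omega\ell_\pm\ge c$. Since $-n\le\rho\le L+n$ on $\Omega$, we get $A_+(-n)\ge c$ and $A_-(L+n)\ge c$. The first inequality gives $\sup_IA_+\ge c$. If $\sup I=L$, the second one gives $\sup_IA_-\ge c$. If $\sup I<L$, then $A_+$ vanishes at $\sup I$, so $\sup_IA_-\ge\sup_IA_+$. In either event, $A_\pm\ge c$ on the middle third of $I$. There, by the lower bound for $\Theta$ in Lemma \ref{l3},
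$$
D(f^\rho)\ge c\,\frac{A_+A_-}{A_++A_-}\ge c .
$$
Thus $\int_0^LD(f^\rho)\,d\rho\to\infty$, contradicting (\ref{*}). The claim is proved.

Fix a large $j$. By the claim, the bad pairs form a non-empty compact set. Take one with the largest $\theta$. Then $\theta<1$, so by continuity $\F_\theta(\ell_+)\ge0$ for all chords, with equality for the chosen one.

Shear the plane so that this chord lies on $x=0$, and reflect it, if necessary, so that $\partial_x\zeta\le0$. The piece to the right of the chord is $K=\{0\le x\le p(y),\ 0\le y\le1\}$, and $(p,w)$ is admissible. For every affine $\varphi(y)$, the function $s\mapsto\F_\theta((x+s\varphi)_+)$ has a minimum at $s=0$. Computing its first two derivatives, we get
$$
\F_\theta(\varphi\mathbf 1_K)=0,\qquad\varphi(0)^2+\varphi(1)^2-\int_0^1\zeta(0,y)\varphi^2\,dy\ge0 .
$$
Let $b\ge0$ be the largest number for which this quadratic form stays non-negative when $\zeta(0,y)$ is replaced by $\zeta(0,y)+b$. In the basis $1-y$, $y$, the new form has a singular matrix whose off-diagonal entry is negative. Hence its kernel contains a positive function, which we may take to be $\lambda_{t'}$ with $|t'|<1$. Reflecting in $y=\frac12$ if necessary, we may assume that $t'\ge0$. For every affine $\varphi$,
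$$
\int_0^1\bigl(\zeta(0,y)+b\bigr)\lambda_{t'}\varphi=\lambda_{t'}(0)\varphi(0)+\lambda_{t'}(1)\varphi(1)=\int_0^1z_{t'}\lambda_{t'}\varphi .
$$
So $\zeta(0,y)+b=z_{t'}(y)$, and $\zeta\le z_{t'}$ on $K$. Lemma \ref{l2} with the parameter $t'$ now yields
$$
0=\F_\theta(\lambda_{t'}\mathbf 1_K)\ge Q_{[0,1]}(p)\ge0 .
$$

Equality holds throughout. Thus $t'=0$, $\zeta\equiv2$, $\int_{-1}^1r=0$, and $w+(2y-1)p'=r(2y-1)$. The last identity says that the affine majorant $v\mapsto w(y)+p'(y)v$ of $r$ touches it at $v=2y-1$. So $r'(2y-1)=p'(y)$ almost everywhere, and $r(2y-1)=2(p-\bar p)$, where $\bar p=\int_0^1p$. Substituting $w=2(p-\bar p)-(2y-1)p'$ and integrating by parts, we obtain
$$
0=\F_\theta(x_+)=\frac{p(0)^2+p(1)^2}2+\int_0^1pw-\int_0^1p^2=2\int_0^1(p-\bar p)^2 .
$$
This is impossible, because $p$ is not affine by Lemma \ref{l2}. The proof of (A) is complete.

\section{Concluding remarks}

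The number $L_n$ comes from a compactness argument, and we have no explicit bound for it. For $n\le8$, statement (A) shows that a K\"ahler class without an extremal metric, if there is one, has length less than $L_n$. In particular, no construction that works by sending the length or the relative shear of the ends to infinity, such as the one in \cite{WZ2}, can produce one.

By (B), a toric Calabi dream surface satisfies $\mu(E_\pm)\ge0$ for every pair of opposite normals, with no exceptions. We do not know whether the converse is also true with no exceptions. If it is, then nine is the smallest number of fixed points of a toric surface that has a K\"ahler class without an extremal metric.

\end{document}
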